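\documentclass[oneside,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\title{An elementary approach to torsion on ramified twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melistas's theorem on torsion points of totally ramified twists of an abelian variety with good reduction. The proof consists of a binomial expansion and a sum over the Galois group, and it treats all primes together. The bound $\ell\le 2g+1$ in the second part of that theorem is false as printed, and $g$ must be replaced by the dimension of the twist. We prove a sharp form of the corrected bound and determine exactly when the printed one holds.
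\end{abstract}

\maketitle

\section{Introduction}

An abelian variety $A$ over a number field $K$ has only finitely many $K$-rational torsion points, by the Mordell--Weil theorem. For elliptic curves, the groups they form were listed by Mazur \cite{mazur} when $K=\Q$, and bounded in terms of $[K:\Q]$ by Merel \cite{merel}. In any dimension, one can obtain information about torsion by completing $K$ at a single prime. For a twist of $A$, a natural choice is a prime at which $A$ has good reduction and the twisting extension ramifies. This leads to a local problem.

\begin{question}
Suppose that an abelian variety with good reduction over a $p$-adic field is twisted along a totally ramified extension. Which primes occur as orders of rational points of the twist?
\end{question}

The twists in question are those of Mazur, Rubin, and Silverberg \cite{mrs}. An irreducible rational representation $\rho$ of a finite Galois group $G=\mathrm{Gal}(L/K)$ determines a simple factor $\Q[G]_\rho$ of the group algebra, and one sets
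$$I_\rho=\Q[G]_\rho\cap\Z[G],\qquad A_\rho=I_\rho\otimes_\Z A$$
(see Definition \ref{def:twist}). Melistas addressed the question in \cite[Theorem 1.1]{melistas}. We prove that theorem in the following corrected and strengthened form.

\begin{theorem}\label{thm:main}
Let $K$ be a finite extension of $\Q_p$ with normalized valuation $v_K$, and let $A/K$ be an abelian variety with good reduction. Suppose that $L/K$ is Galois and totally ramified, with group $G$ of order $m$, and that $\rho$ is a non-trivial irreducible rational representation of $G$.
\begin{enumerate}
\item If $v_K(p)<\frac{p-1}{m}$, then $A_\rho(K)$ has no point of order $p$.
\item If $A_\rho(K)$ has a point of prime order $\ell\ne p$, then
$$\ell\le\dim\rho+1\le\dim A_\rho+1.$$
\item More precisely, for every prime $\ell\neq p$,
$$A_\rho(K)[\ell]\cong
\begin{cases}
A(K)[\ell]&\text{if $\rho(G)$ is an $\ell$-group},\\
0&\text{otherwise}.
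\end{cases}$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:correction}
Part (i) is Part (i) of \cite[Theorem 1.1]{melistas}, without the hypotheses that $A$ is simple and $p>2$. Part (ii) of that theorem asserts that $\ell\le 2g+1$, where $g=\dim A$. \emph{This assertion is false in general}: Example \ref{ex:counter} satisfies all its hypotheses and has $g=1$ and $\ell=5$. The argument in \cite{melistas} applies a bound of Clark and Xarles to $A_\rho$, which has dimension $g\cdot\operatorname{rank}I_\rho$. What it yields is therefore $\ell\le 2\dim A_\rho+1$, and our Part (ii) improves on this.

Part (iii) proves the printed assertion in every case in which it is true. Indeed, it shows that the assertion fails for a prime $\ell\ne p$ exactly when $\ell>2g+1$, the group $\rho(G)$ is an $\ell$-group, and $A(K)[\ell]\ne0$. This never happens for quadratic twists, so the applications in \cite{melistas} are unaffected.
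\end{remark}

The proof in \cite{melistas} first shows that $A_\rho$ has purely additive reduction. This uses the isogeny decomposition of a Weil restriction \cite{mrs}, the reduction type of a Weil restriction \cite{milne}, and the isogeny invariance of the abelian, toric, and unipotent ranks \cite{sga7}. It then invokes two separate theorems on torsion under purely additive reduction, one for $p$ \cite{additive} and one for $\ell\ne p$ \cite{cx}. We use none of these results, and we never consider the reduction of $A_\rho$. We show that $G$ fixes $A(L)[\ell]$, and then a sum over $\rho(G)$ shows that $|\rho(G)|$ kills $A_\rho(K)[\ell]$. Parts (i) and (ii) follow at once. The supplementary Part (iii) also uses the fact that tame inertia is cyclic.

The ingredients have precedents. The first assertion of Lemma \ref{lem:fixed}, that reduction is injective on torsion when the ramification is small, is classical (see Katz \cite[Appendix]{katz}). We prove it in full, by applying to a translation operator Minkowski's argument \cite{minkowski} for congruence subgroups of $\mathrm{GL}_n(\Z)$; compare \cite[Lemma 2.2]{brv} for automorphisms of valued fields. The closest antecedent of Part (iii) is in work of Mazur and Rubin on elliptic curves and cyclic $\ell$-extensions. They embed $E[\ell]$ in the twist \cite[Proposition 4.1]{mr}, which is the mechanism behind our counterexample, and they use the absence of new $\ell$-torsion over a ramified extension in \cite[Lemma 5.5]{mr}. The fact that $\sigma P-P$ reduces to zero for $\sigma$ in inertia also underlies recent work of Ozeki and Yoshida \cite[Section 2]{oy} on torsion over local Galois extensions.

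The case $m=2$ has the following global consequence.

\begin{theorem}\label{thm:growth}
Let $L=K(\sqrt d)$ be a quadratic extension of a number field $K$, let $A/K$ be an abelian variety, and let $\ell$ be an odd prime. Suppose that some prime $\pp$ of good reduction for $A$ ramifies in $L$ and satisfies $v_\pp(\ell)<\frac{\ell-1}{2}$. Then the quadratic twist $A^d$ has no $K$-rational point of order $\ell$, and $A(L)[\ell^\infty]=A(K)[\ell^\infty]$.
\end{theorem}

This contains \cite[Theorems 1.3 and 1.5]{melistas}. For elliptic curves over $\Q$, Arias-de-Reyna, Pineda-Mart\'in, and Tornero \cite{apt} have given another approach, through a case analysis of mod $\ell$ Galois images, which also covers multiplicative reduction.

\section{Torsion points of twists}

This section contains the proof of Theorem \ref{thm:main} and the counterexample mentioned above. We start with the definition of the twist. Unmarked tensor products are over $\Z$.

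Let $L/K$ be a finite Galois extension with group $G$, and let $\rho$ be an irreducible rational representation of $G$. We let $\sigma\in G$ act on $I_\rho$ by $c\mapsto c\sigma^{-1}$. Rational representations of finite groups are self-dual, so $I_\rho\otimes\Q$ is a non-zero direct sum of copies of $\rho$. In particular, $G$ acts on $I_\rho$ through $\rho(G)$, and the rank $n$ of $I_\rho$ is at least $\dim\rho$.

\begin{definition}\label{def:twist}
For an abelian variety $A/K$, the twist $A_\rho/K$ is the $L/K$-form of $A^n$ given by the action $G\to\mathrm{Aut}(I_\rho)\cong\mathrm{GL}_n(\Z)$. Thus $\dim A_\rho=n\dim A$ and $A_\rho(L)=I_\rho\otimes A(L)$, with $G$ acting on both factors. Taking invariants gives
\begin{equation}\label{eq:points}
A_\rho(K)=\bigl(I_\rho\otimes A(L)\bigr)^G
\end{equation}
(see \cite[Definition 1.1 and Theorem 1.4]{mrs}).
\end{definition}

\begin{example}\label{ex:quadratic}
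If $L=K(\sqrt d)$, $G=\{1,\sigma\}$, and $\rho$ is the sign character, then $I_\rho=\Z(\sigma-1)$ and $A_\rho=A^d$. In this case \eqref{eq:points} identifies $A^d(K)$ with $\{P\in A(L):\sigma P=-P\}$.
\end{example}

For the next lemma, let $K$, $L$, $G$, and $A$ be as in Theorem \ref{thm:main}, and let $v_L$ be the normalized valuation of $L$.

\begin{lemma}\label{lem:fixed}
Let $\ell$ be a prime, possibly equal to $p$, with $v_L(\ell)<\ell-1$. Then no point of order $\ell$ in $A(L)$ reduces to zero, and $G$ acts trivially on $A(L)[\ell]$.
\end{lemma}

\begin{proof}
Let $\mathcal A/\OO_K$ be the abelian scheme extending $A$, and let $\pi$ be a uniformizer of $L$. Let $R$ be the local ring of $\mathcal A_{\OO_L}$ at the generic point of its special fiber. That fiber is integral, so $R$ is a discrete valuation ring with uniformizer $\pi$. Its fraction field is the function field of $A_L$, and its valuation $v$ extends $v_L$.

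Suppose that $Q\in A(L)=\mathcal A(\OO_L)$ has order $\ell$ and reduces to zero. Translation by $Q$ is the identity on the special fiber. It therefore acts on $R$ as $1+D$, where $D$ is $\OO_L$-linear and $D(R)\subseteq\pi R$. By linearity, $v(Dx)\ge v(x)+1$ for all $x\in R$. Since $Q\ne0$, the translation acts non-trivially on the function field, so there is an $f\in R$ with $u:=Df\ne0$. Applying $(1+D)^\ell-1=0$ to $f$ gives
$$\ell u+\sum_{1<i<\ell}\binom{\ell}{i}D^{i-1}u+D^{\ell-1}u=0.$$
The first term has valuation $v(\ell)+v(u)$. Each middle term has larger valuation, because $\ell$ divides $\binom{\ell}{i}$. So does the last term, because $\ell-1>v(\ell)$. This is a contradiction.

Now let $P\in A(L)[\ell]$ and $\sigma\in G$. As $L/K$ is totally ramified, $\sigma$ acts trivially on the residue field. Hence $\sigma P-P$ is an $\ell$-torsion point reducing to zero, and so $\sigma P=P$.
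\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $H=\rho(G)$, and put $\ell=p$ in Part (i). In all three parts we have $v_L(\ell)<\ell-1$, since $v_L(p)=mv_K(p)$ and $v_L(\ell)=0$ for $\ell\ne p$. As $I_\rho$ is free over $\Z$, formula \eqref{eq:points} and Lemma \ref{lem:fixed} give
\begin{equation}\label{eq:torsion}
A_\rho(K)[\ell]=\bigl(I_\rho\otimes A(L)[\ell]\bigr)^G=\bigl(I_\rho\otimes A(K)[\ell]\bigr)^H,
\end{equation}
where $H$ acts on the first factor only. The operator $\sum_{h\in H}h$ is zero on $I_\rho$, because $\rho$ has no non-zero invariant vector. On $H$-invariant elements, it is multiplication by $|H|$. Therefore
\begin{equation}\label{eq:kill}
|H|\cdot A_\rho(K)[\ell]=0.
\end{equation}

\smallskip
{\it Proof of Part} (i): We have $|H|\le m\le mv_K(p)<p-1$. Thus $p\nmid|H|$, and \eqref{eq:kill} gives $A_\rho(K)[p]=0$.

\smallskip
{\it Proof of Part} (ii): By \eqref{eq:kill}, the prime $\ell$ divides $|H|$, so $H$ contains a rational matrix of order $\ell$. Its characteristic polynomial is divisible by the cyclotomic polynomial $\Phi_\ell$. Hence $\ell-1\le\dim\rho\le n\le\dim A_\rho$.

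\smallskip
{\it Proof of Part} (iii): The inertia group $G$ has a normal $p$-subgroup with cyclic quotient \cite[Chapter IV, \S2]{serre}, and hence so does $H$. Let $N\subseteq H$ be the preimage of the prime-to-$\ell$ part of this cyclic quotient. Then $N$ is normal of order prime to $\ell$, and $H/N$ is a cyclic $\ell$-group.

If $H$ is not an $\ell$-group, then $N\ne1$. The vectors fixed by $N$ form a proper subrepresentation of $\rho$, which must be zero. Summing over $N$ instead of $H$ now shows that $|N|$ kills $A_\rho(K)[\ell]$, so this group is trivial.

If $H$ is an $\ell$-group, then $N=1$, and $H$ is generated by an element $h$ of order $\ell^a>1$. In this case $\Q[G]_\rho\cong\Q(\zeta_{\ell^a})$, with $h$ acting as a primitive $\ell^a$-th root of unity. So $1-h$ has determinant $\Phi_{\ell^a}(1)=\ell$ on $I_\rho$. On $I_\rho/\ell I_\rho$ its cokernel, and hence also its kernel, is therefore one-dimensional. By \eqref{eq:torsion},
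\[
A_\rho(K)[\ell]\cong(I_\rho/\ell I_\rho)^H\otimes_{\F_\ell}A(K)[\ell]\cong A(K)[\ell].\qedhere
\]
\end{proof}

\begin{example}\label{ex:counter}
We check directly, without using Theorem \ref{thm:main}, that the bound $\ell\le2\dim A+1$ can fail. Take $K=\Q_{31}$ and $L=K(\sqrt[5]{31})$. Since $K$ contains the fifth roots of unity, $L/K$ is a totally ramified Galois extension, with group $G=\langle\sigma\rangle$ of order $5$. The elliptic curve
$$E:\ y^2+y=x^3-x^2$$
has discriminant $-11$, so it has good reduction over $K$. The point $P=(0,0)$ has order $5$, since $2P=(1,-1)$ and $4P=(0,-1)=-P$.

Let $\rho$ be the four-dimensional irreducible rational representation of $G$. Then $I_\rho$ is the augmentation ideal, with basis $\sigma^i-1$ for $1\le i\le4$. If $c$ is the sum of these basis vectors, then $c\otimes P$ is the point $(P,P,P,P)$ of $I_\rho\otimes E(L)\cong E(L)^4$, which has order $5$. It is fixed by $G$, because
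$$c\sigma^{-1}-c=5(1-\sigma^{-1})\in5I_\rho.$$
By \eqref{eq:points}, the group $E_\rho(K)$ has a point of order $5$, although $2\dim E+1=3$.
\end{example}

\begin{example}
There is no bound for $\ell$ in terms of $\dim A$ and $p$ alone. Fix an elliptic curve $E/\Q_p$ with good reduction. For any prime $\ell\ne p$, let $K=\Q_p(E[\ell],\zeta_\ell)$, and obtain $L$ by adjoining an $\ell$-th root of a uniformizer of $K$. Let $\rho$ be the non-trivial irreducible rational representation of $G\cong\Z/\ell\Z$. Part (iii) gives $E_\rho(K)[\ell]\cong(\Z/\ell\Z)^2$. Here $\dim\rho=\dim E_\rho=\ell-1$, so both inequalities in Part (ii) are equalities.
\end{example}

\section{Torsion growth and the Heegner hypothesis}

We now return to number fields and deduce Theorem \ref{thm:growth}.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The extension $K_\pp(\sqrt d)/K_\pp$ is totally ramified of degree $2$. Apply Theorem \ref{thm:main} to its sign character, using Part (i) if $\pp\mid\ell$ and Part (ii) otherwise. This gives $A^d(K_\pp)[\ell]=0$, and hence $A^d(K)[\ell^\infty]=0$. Let $\sigma$ generate $\mathrm{Gal}(L/K)$ and let $P\in A(L)[\ell^\infty]$. By Example \ref{ex:quadratic}, the point $\sigma P-P$ lies in $A^d(K)[\ell^\infty]$. Thus $\sigma P=P$.
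\end{proof}

Finally, we recover the statement on torsion growth that is applied in \cite[Section 3]{melistas} to a conjecture of Gross and Zagier.

\begin{corollary}
Let $A/\Q$ be an abelian variety, and let $L\ne\Q(\sqrt{-3})$ be an imaginary quadratic field in which every prime of bad reduction for $A$ splits. Then the index of $A(\Q)_{\mathrm{tors}}$ in $A(L)_{\mathrm{tors}}$ is a power of $2$.
\end{corollary}

\begin{proof}
Some prime $q\ne3$ ramifies in $L$, and $A$ has good reduction at $q$ by hypothesis. For an odd prime $\ell$, either $v_q(\ell)=0$ or $\ell=q\ge5$. In both cases $v_q(\ell)<\frac{\ell-1}{2}$, so Theorem \ref{thm:growth} gives $A(L)[\ell^\infty]=A(\Q)[\ell^\infty]$.
\end{proof}

\end{document}
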